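# A short proof of the central limit theorem for tail array sums of geometrically ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik, Soulier and Wintenberger proved that tail array sums of a regularly varying function of a geometrically ergodic Markov chain are jointly asymptotically normal. Their proof combines regeneration, β-mixing, big and small blocks, and Lindeberg estimates. We derive the theorem from a single covariance inequality. It shows that cutting the sum into two independent pieces, with no gap between them, changes the characteristic function by only $O(1/n)$. Blocks of fixed length and a Taylor expansion then finish the proof. The argument also removes both logarithmic conditions on the threshold and gives the optimal growth exponent for the test functions.

## 1. The theorem

### Setting

Let $(Y_j)_{j\in\mathbb Z}$ be a stationary Markov chain on a measurable space $E$, with kernel $P$ and marginal law $\pi$. Let $g:E\to\mathbb R$ be measurable, and put $X_j=g(Y_j)$ and $\bar F(x)=\mathbb P(X_0>x)$. We write $x_{j,k}=(x_j,\dots,x_k)$, and $|\cdot|$ is the maximum norm. Fix an integer $h\ge0$ and thresholds $u_n\to\infty$.

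The following hypotheses are Assumption 2.1 of Kulik, Soulier and Wintenberger [KSW].

**(A1) Regular variation with index $\alpha>0$.** For every $d\ge 0$, the measures $\mathbb P(X_{0,d}/x\in\cdot)/\bar F(x)$ converge vaguely on $\overline{\mathbb R}^{d+1}\setminus\{0\}$ as $x\to\infty$. The limit is a nonzero Radon measure $\nu_{0,d}$, carried by $\mathbb R^{d+1}$ and homogeneous of degree $-\alpha$.

**(A2) Drift.** There are a measurable $V:E\to[1,\infty)$, $\gamma\in(0,1)$ and $b>0$ such that $PV\le\gamma V+b$.

**(A3) Small level sets.** There is an integer $m\ge1$ such that, for every sufficiently large $R$, there are $\epsilon_0>0$ and a probability measure $\mu$ with $P^m(y,\cdot)\ge\epsilon_0\mu$ whenever $V(y)\le R$.

**(A4) Compatibility of $V$ and $g$.** There are $q_0\in(0,\alpha)$ and $c>0$ such that $|g|^{q_0}\le cV$ and, for every $\epsilon>0$,
$$
\limsup_{n\to\infty}\frac{\mathbb E\big[V(Y_0)\mathbf 1\{|X_0|>\epsilon u_n\}\big]}{u_n^{q_0}\bar F(u_n)}<\infty .
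$$

For $q\ge0$, let $\mathcal L_q$ be the vector space of measurable $\phi:\mathbb R^{h+1}\to\mathbb R$ with these two properties:

- For some $\epsilon>0$, we have $|\phi(x)|\le\epsilon^{-1}(|x|^q\vee1)\mathbf 1\{|x|>\epsilon\}$ for all $x$.
- For every $k\ge0$, the map $x_{0,k+h}\mapsto\phi(x_{k,k+h})$ is $\nu_{0,k+h}$-a.e. continuous.

Define
$$
\mathbb M_n(\phi)=\frac1{\sqrt{n\bar F(u_n)}}\sum_{j=1}^n\Big(\phi(X_{j,j+h}/u_n)-\mathbb E\,\phi(X_{0,h}/u_n)\Big),
$$
$$
\Gamma_k(\phi)=\int\phi(x_{0,h})\,\phi(x_{k,k+h})\,\nu_{0,k+h}(dx),\qquad
\sigma^2(\phi)=\Gamma_0(\phi)+2\sum_{k\ge1}\Gamma_k(\phi).
$$

> **Theorem.** Assume (A1)–(A4) and $n\bar F(u_n)\to\infty$. Let $0\le q<\alpha/2$. For every $\phi\in\mathcal L_q$, the integrals and the series defining $\sigma^2(\phi)$ converge absolutely. The finite-dimensional distributions of $(\mathbb M_n(\phi))_{\phi\in\mathcal L_q}$ converge to those of the centred Gaussian process with covariance $\frac12\{\sigma^2(\phi+\psi)-\sigma^2(\phi)-\sigma^2(\psi)\}$.

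### Previous work

The main result of [KSW], Theorem 2.3, has the same conclusion under additional hypotheses. It requires
$$
\bar F(u_n)\log^{1+\eta}n\to0\quad\text{for some }\eta>0. \tag{L1}
$$
If $q>0$, it also requires some $\delta>0$ such that $q(2+\delta)\le q_0$ and
$$
(n\bar F(u_n))^{-\delta/2}\log^{1+\eta}n\to0. \tag{L2}
$$
Since $q_0<\alpha$, the theorem above contains that result in full.

The proof in [KSW] has two parts. The first is a general central limit theorem for β-mixing tail array sums (their Theorem 3.4). It uses growing big and small blocks, a block variance lemma and two Lindeberg lemmas. The second verifies an anticlustering condition in three further lemmas. These use Nummelin splitting, geometric moments of regeneration cycles and Kac's formula.

Big and small blocks are the standard method in this subject; see Rootzén, Leadbetter and de Haan [RLH], Drees and Rootzén [DR], and the monograph [KS]. The later general theorems of Drees and Neblung [DN] also use this method, and the variant for extremal independence in [BKS] follows the proof of [KSW]. I know of no essentially different proof of the theorem of [KSW].

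### What is new

1. **A simpler proof.** It uses no splitting or regeneration, mixing coefficients, coupling of blocks, small blocks, growing block lengths or anticlustering condition. Bounded and unbounded $\phi$ are treated together.
2. **No extra conditions on the threshold.** Conditions (L1) and (L2) are removed. The remaining condition $n\bar F(u_n)\to\infty$ is necessary (Section 3).
3. **The optimal exponent.** The range $q<q_0/2$ becomes $q<\alpha/2$, which is optimal (Section 3). It is therefore enough to verify (A2)–(A4) for one exponent $q_0$, however small.

The new ingredient is the covariance lemma in Step 2. Its bound contains the exceedance probability $\bar F(u_n)$ as a factor at every lag. The ordinary β-mixing bound lacks this factor, which is why [KSW] need gaps of length of order $\log n$.

The scheme of Step 3, with a block length that is fixed first and sent to infinity last, is the one Newman [N] used for associated random variables. Telescoping inside a covariance is familiar from Lindeberg's method for dependent sequences; see Rio [R]. No result from either paper is needed.

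### The input from Markov chain theory

Put $B=b/(1-\gamma)$. Iterating (A2) gives
$$
P^kV\le\gamma^kV+B\le(1+B)V\qquad(k\ge0). \tag{1}
$$
Apart from the Markov property, we use only the classical geometric ergodic theorem [MT, HM]. It states that under (A2) and (A3) we have $\pi(V)<\infty$, and there are $C<\infty$ and $\rho\in(0,1)$ such that
$$
|P^kf-\pi(f)|\le C\rho^kV\qquad\text{for all }k\ge0\text{ and all measurable } f \text{ with }|f|\le V. \tag{2}
$$
This is the fact that makes the chain geometrically ergodic, and [KSW] also start from it. A short proof is included in the appendix.

## 2. Proof

Fix $\phi\in\mathcal L_q$, with its constant $\epsilon$. Since $q<\alpha/2$, we can fix $s\in(2,3]$ with $qs<\alpha$. Suppressing the dependence on $n$, write
$$
u=u_n,\qquad p=\bar F(u_n),\qquad \xi_j=\phi(X_{j,j+h}/u),\qquad A_j=\{|X_{j,j+h}|>\epsilon u\}.
$$
Thus $p\to0$, $np\to\infty$, and $\xi_j=0$ outside $A_j$. All estimates are for sufficiently large $n$. Constants $C$ may change from line to line. They depend only on the data in (A1)–(A4) and on $h$, $\phi$, $q$, $s$.

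### Step 1. Moments

This step uses only regular variation. By (A1), $\mathbb P(|X_0|>x)$ is regularly varying with index $-\alpha$, and $\mathbb P(|X_0|>\epsilon u)\le Cp$. We also have Karamata's bound
$$
\mathbb E\big[|X_0|^{qs}\mathbf 1\{|X_0|>x\}\big]\le Cx^{qs}\,\mathbb P(|X_0|>x)\qquad\text{for large }x.
$$
To see this, choose $a\in(qs,\alpha)$, note that $\mathbb P(|X_0|>2x)\le2^{-a}\mathbb P(|X_0|>x)$ for large $x$, and sum over dyadic ranges. Since $|\xi_0|^s\le C\sum_{j=0}^h|X_j/u|^{qs}\mathbf 1\{|X_j|>\epsilon u\}$, we obtain
$$
\mathbb P(A_0)+\mathbb E|\xi_0|+\mathbb E\xi_0^2+\mathbb E|\xi_0|^s\le Cp . \tag{3}
$$
For the two middle terms we used that $|\xi_0|$ and $\xi_0^2$ are at most $\mathbf 1_{A_0}+|\xi_0|^s$.

Next we show that, for each fixed $k\ge0$,
$$
p^{-1}\operatorname{Cov}(\xi_0,\xi_k)\longrightarrow\Gamma_k(\phi). \tag{4}
$$
The function $\Phi(x)=\phi(x_{0,h})\phi(x_{k,k+h})$ vanishes near $0$ and is $\nu_{0,k+h}$-a.e. continuous. For the second factor, this continuity is assumed. For the first, it holds because, by (A1), $\nu_{0,k+h}$ projects onto $\nu_{0,h}$ away from the origin.

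Let $\Phi_T=(-T)\vee(\Phi\wedge T)$. By (A1) and the portmanteau theorem,
$$
p^{-1}\mathbb E\,\Phi_T(X_{0,k+h}/u)\to\nu_{0,k+h}(\Phi_T),
$$
and the same holds for $|\Phi_T|$. Since $\mathbb E|\xi_0\xi_k|\le Cp$, monotone convergence shows that $\Phi$ is $\nu_{0,k+h}$-integrable. By Cauchy–Schwarz and (3), the truncation error is at most
$$
p^{-1}\mathbb E\big[|\xi_0\xi_k|\mathbf 1\{|\xi_0\xi_k|>T\}\big]\le p^{-1}T^{1-s/2}\,\mathbb E|\xi_0|^s\le CT^{1-s/2}.
$$
Letting $T\to\infty$ gives $p^{-1}\mathbb E[\xi_0\xi_k]\to\Gamma_k(\phi)$. As $(\mathbb E\xi_0)^2\le Cp^2=o(p)$, this proves (4).

### Step 2. The covariance inequality

For complex random variables put $\operatorname{Cov}(U,W)=\mathbb E[UW]-\mathbb EU\,\mathbb EW$. Then $|\operatorname{Cov}(U,W)|\le\|U\|_2\|W\|_2$.

> **Lemma.** There are $C<\infty$ and $\lambda\in(0,1)$ such that the following holds for all large $n$ and all $k\ge0$. If $U$ is a measurable function of $(\xi_j)_{j\le0}$ with $|U|\le|\xi_0|$, and $W$ is a measurable function of $(\xi_j)_{j\ge k}$ with $|W|\le|\xi_k|$, then
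> $$|\operatorname{Cov}(U,W)|\le Cp\lambda^k .$$

*Proof.* First suppose instead that $|U|\le\mathbf 1_{A_0}$ and $|W|\le\mathbf 1_{A_k}$. We claim that
$$
|\operatorname{Cov}(U,W)|\le Cp\rho^k. \tag{5}
$$
For the finitely many $k<h$, this follows from Cauchy–Schwarz and (3). So let $k\ge h$, and write $\mathbb E[W\mid Y_k]=w(Y_k)$.

The first half of (A4) gives $\mathbf 1_{A_k}\le Cu^{-q_0}\sum_{j=0}^hV(Y_{k+j})$. By (1), we may therefore choose $w$ so that
$$
|w|\le Cu^{-q_0}V .
$$
The Markov property, (1) and the second half of (A4) give
$$
\mathbb E[\mathbf 1_{A_0}V(Y_h)]\le\sum_{j=0}^h\mathbb E\big[\mathbf 1\{|X_j|>\epsilon u\}\,P^{h-j}V(Y_j)\big]\le Cu^{q_0}p .
$$
Since $U$ is a function of $(Y_j)_{j\le h}$, the Markov property and (2) now yield
$$
|\operatorname{Cov}(U,W)|=\Big|\mathbb E\Big[U\big(P^{k-h}w(Y_h)-\pi(w)\big)\Big]\Big|
\le C\rho^{k-h}u^{-q_0}\,\mathbb E[\mathbf 1_{A_0}V(Y_h)]\le Cp\rho^k .
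$$
The two powers of $u$ have cancelled, and (5) is proved.

Now let $|U|\le|\xi_0|$ and $|W|\le|\xi_k|$. For $T\ge1$, put $U'=U\mathbf 1\{|\xi_0|\le T\}$ and $W'=W\mathbf 1\{|\xi_k|\le T\}$. Then (5) applies to $U'/T$ and $W'/T$. By (3), both $\|U-U'\|_2^2$ and $\|W-W'\|_2^2$ are at most $CpT^{2-s}$. Hence
$$
\begin{aligned}
|\operatorname{Cov}(U,W)|&\le|\operatorname{Cov}(U',W')|+\|U-U'\|_2\|W\|_2+\|U'\|_2\|W-W'\|_2\\
&\le Cp\,\big(T^2\rho^k+T^{1-s/2}\big).
\end{aligned}
$$
Taking $T=\rho^{-k/4}$ proves the lemma with $\lambda=\rho^{(s-2)/8}$. ∎

With $U=\xi_0$ and $W=\xi_k$, the lemma and (4) give $|\Gamma_k(\phi)|\le C\lambda^k$. So the series defining $\sigma^2(\phi)$ converges absolutely. Applied to $|\phi|$, this also proves Lemma 2.2 of [KSW].

### Step 3. Characteristic functions

Fix a real $t\ne0$, and put
$$
\theta=\frac t{\sqrt{np}},\qquad S_k=\xi_1+\dots+\xi_k,\qquad z_k=\mathbb E\,e^{i\theta(S_k-\mathbb ES_k)},
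$$
with $S_0=0$. Thus $z_n=\mathbb E\,e^{it\mathbb M_n(\phi)}$.

**One cut costs $O(1/n)$.** For $k,l\ge0$, telescope the two sides of the cut at $k$:
$$
e^{i\theta S_k}=1+\sum_{j=1}^kU_j,\qquad U_j=(e^{i\theta\xi_j}-1)\,e^{i\theta S_{j-1}},
$$
$$
e^{i\theta(S_{k+l}-S_k)}=1+\sum_{j=k+1}^{k+l}W_j,\qquad W_j=(e^{i\theta\xi_j}-1)\,e^{i\theta(S_{k+l}-S_j)} .
$$
Here $U_j$ depends only on $\xi_1,\dots,\xi_j$, and $W_j$ depends only on $\xi_j,\dots,\xi_{k+l}$. Both have modulus at most $|\theta||\xi_j|$. At most $d$ pairs $j\le k<j'$ satisfy $j'-j=d$, and centring only contributes a factor of modulus one. So stationarity and the lemma give
$$
|z_{k+l}-z_kz_l|=\Big|\sum_{j\le k<j'}\operatorname{Cov}(U_j,W_{j'})\Big|
\le C\theta^2p\sum_{d\ge1}d\lambda^d\le\frac{Ct^2}{n}. \tag{6}
$$

Fix an integer $r\ge1$ and write $n=Nr+l$ with $0\le l<r$. Applying (6) $N$ times and using $|z_r|\le1$, we get
$$
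|z_n-z_r^Nz_l|\le\frac{Ct^2N}{n}\le\frac{Ct^2}{r}, \tag{7}
$$
where $C$ does not depend on $r$.

**A block of fixed length.** Keep $r$ fixed and let $n\to\infty$. By (4),
$$
\frac{\operatorname{Var}S_r}{rp}\longrightarrow\sigma_r^2:=\Gamma_0(\phi)+2\sum_{k=1}^{r-1}\Big(1-\frac kr\Big)\Gamma_k(\phi).
$$
By (3), and because $np\to\infty$,
$$
\mathbb E\big|\theta(S_r-\mathbb ES_r)\big|^s\le Cr^s|\theta|^sp=\frac{Cr^s|t|^s}{n}\,(np)^{1-s/2}=o(1/n).
$$
The Taylor bound $|e^{ix}-1-ix+x^2/2|\le\min(x^2,|x|^3)\le|x|^s$ therefore gives
$$
z_r=1-\frac{r\,t^2\sigma_r^2}{2n}+o(1/n).
$$
Since $N/n\to1/r$, it follows that $z_r^N\to e^{-t^2\sigma_r^2/2}$. The same expansion, for the finitely many lengths below $r$, shows that $z_l\to1$. Thus, by (7),
$$
\limsup_{n\to\infty}\big|z_n-e^{-t^2\sigma_r^2/2}\big|\le\frac{Ct^2}{r}.
$$

**Conclusion.** Let $r\to\infty$. Since $\sum_k|\Gamma_k(\phi)|<\infty$, we have $\sigma_r^2\to\sigma^2(\phi)$, and in particular $\sigma^2(\phi)\ge0$. Hence $z_n\to e^{-t^2\sigma^2(\phi)/2}$ for every $t$. By Lévy's continuity theorem, $\mathbb M_n(\phi)$ converges in law to $N(0,\sigma^2(\phi))$.

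Finally, $\mathbb M_n$ is linear and $\sigma^2$ is a quadratic form on the vector space $\mathcal L_q$. The Cramér–Wold device gives joint convergence with the stated covariance. ∎

## 3. Sharpness and scope

**The condition $n\bar F(u_n)\to\infty$ is necessary.** Take $\phi(x)=\mathbf 1\{x_0>1\}$, which lies in $\mathcal L_0$. Then $\sigma^2(\phi)\ge\Gamma_0(\phi)=1$. The variable $\mathbb M_n(\phi)$ takes values in a translate of $(n\bar F(u_n))^{-1/2}\mathbb Z$. It can converge to a nondegenerate normal law only if the spacing of this lattice tends to zero.

**The range $q<\alpha/2$ cannot be enlarged.** The function $\phi(x)=|x_0|^{\alpha/2}\mathbf 1\{x_0>1\}$ lies in $\mathcal L_{\alpha/2}$, but $\Gamma_0(\phi)=\int_1^\infty\alpha x^{-1}\,dx=\infty$.

Like Theorem 2.3 of [KSW], our theorem concerns finite-dimensional distributions. Tightness over classes of functions, which [KSW] treat separately under further hypotheses, is not considered here.

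## Appendix: proof of (2)

This is the argument of Hairer and Mattingly [HM], applied to $P^m$. Functions may be complex-valued.

By invariance, Jensen's inequality and (1), we have $\pi(V\wedge T)\le\pi((\gamma^kV+B)\wedge T)$. Letting $k\to\infty$ and then $T\to\infty$ gives $\pi(V)\le B$.

Let $Q=P^m$, so that $QV\le\gamma V+B$. Choose $R$ so large that (A3) applies and $\gamma_1:=\gamma+2B/R<1$. We may assume $\epsilon_0<1$. Put $K=4B/\epsilon_0$ and
$$
[f]=\sup_{y,y'}\frac{|f(y)-f(y')|}{K+V(y)+V(y')}.
$$
Suppose $[f]\le1$. Fix $y,y'$ and write $v=V(y)+V(y')$.

If $v>R$, integrate $f(z)-f(z')$ against $Q(y,dz)\,Q(y',dz')$ to get
$$
|Qf(y)-Qf(y')|\le K+\gamma v+2B\le K+\gamma_1v\le\frac{K+\gamma_1R}{K+R}\,(K+v).
$$

If $v\le R$, then $Q(y,\cdot)-\epsilon_0\mu$ and $Q(y',\cdot)-\epsilon_0\mu$ are nonnegative measures of mass $1-\epsilon_0$. Integrate $f(z)-f(z')$ against their product and divide by $1-\epsilon_0$ to get
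$$
|Qf(y)-Qf(y')|\le(1-\epsilon_0)K+\gamma v+2B=(1-\epsilon_0/2)K+\gamma v .
$$

Together, the two cases give $[Qf]\le\tau[f]$ for a constant $\tau\in(0,1)$.

Now let $|f|\le V$, and write $k=lm+j$ with $0\le j<m$. By (1), $[P^jf]\le1+B$, so $[P^kf]\le(1+B)\tau^l$. Integrating over $y'$ with respect to $\pi$ gives
$$
|P^kf(y)-\pi(f)|\le(1+B)\,\tau^l\,\big(K+V(y)+B\big).
$$
Since $V\ge1$, this is (2) with $\rho=\tau^{1/m}$. ∎
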